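# LYAPUNOV EXPONENTS THAT EQUAL THE ENTROPY ON CANTOR SETS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The speed at which errors travel in an infinite binary network bounds its topological entropy from above, but it depends on how states are coded. We determine the best that a change of coding can achieve. Every continuous map of the Cantor set with finite entropy embeds in the real line as a Lipschitz map for which the bound is an equality. The Lyapunov exponent can be made equal to the Kolmogorov–Sinai entropy for all invariant measures at once if and only if the entropy function is the infimum of a sequence of lower semicontinuous affine functions. Up to an arbitrarily small error, the same holds for codings by binary sequences with the standard metric. The condition is satisfied by all subshifts and fails for an explicit homeomorphism.

## 1. Introduction

In smooth dynamics, Ruelle's inequality bounds the entropy by the positive Lyapunov exponents [1], and Pesin's formula gives equality for smooth invariant measures [2]. A Cantor set has no preferred coordinates. Entropy is still defined there, but exponents change with the coding of the states.

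Benatti, Verjovsky and Zertuche [3] defined exponents for binary networks, both through a metric and through an embedding in the reals. They bounded the topological entropy by the speed of the *error-profile*, with equality when this profile does not depend on the states. They left open the dependence on the embedding and the treatment of invariant measures.

Inequalities of this kind are known for cellular automata [4,5] and for exponents on metric spaces [6,7]. Less is known in the opposite direction. Parry's constant slope models [8] attain the topological bound for transitive piecewise monotone interval maps. The closest work to ours is that of Roth and Roth [9]. They make the product of Hausdorff dimension and logarithmic Lipschitz constant approach the topological entropy for subshifts, linear toral maps and positively expansive maps. Every Cantor system admits a Lipschitz metric [10], and those whose finite orbits are attracting even embed in the line with zero derivative [11,12]. None of these results matches exponents with entropies across all invariant measures.

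Here we solve that problem for every continuous map of finite entropy, without assuming expansiveness, invertibility or the absence of periodic points. The answer is given by semicontinuous majorants of the entropy function, a viewpoint borrowed from the theory of symbolic extensions [13].

Sec. 2 states the results. Sec. 3 derives the constraints obeyed by Lyapunov exponents. Sec. 4 turns entropy majorants into local cost functions, and Sec. 5 builds codings whose error-profiles follow these costs. Examples are in Sec. 6 and conclusions in Sec. 7.

## 2. Charts and Error-Profiles

Let $\Omega=\{0,1\}^{\mathbb N}$, with $d(x,y)=2^{-k}$ when the longest common prefix of $x,y$ has length $k$. Let $f:\Omega\to\Omega$ be continuous, with topological entropy $h_{top}<\infty$. We write $\mathcal M$ for the set of invariant probability measures, $h(\mu)$ for the Kolmogorov–Sinai entropy, and $S_ng=\sum_{t<n}g\circ f^t$. Logarithms are in base 2, and usc and lsc mean upper and lower semicontinuous. Standard ergodic theory is taken from [14].

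**Definition 2.1.** A *chart* is a continuous injection $\phi$ of $\Omega$ into $\mathbb R$ (a *real* chart) or into $(\Omega,d)$ (a *binary* chart). Let $d_\phi(x,y)$ be the distance between $\phi x$ and $\phi y$. For $x\ne y$ put
$$L_n(x,y)=\log^+\frac{d_\phi(f^nx,f^ny)}{d_\phi(x,y)},\qquad \Lambda_n(x)=\limsup_{y\to x}L_n(x,y),\qquad \eta(n)=\sup_{x\neq y}L_n(x,y).$$
The chart has *finite speed* if $\eta(1)<\infty$, that is, if $f$ is Lipschitz in it. We then set
$$\lambda(x)=\limsup_{n\to\infty}\frac{\Lambda_n(x)}n,\qquad \chi(\mu)=\int\lambda\,d\mu,\qquad \bar\lambda=\lim_{n\to\infty}\frac{\eta(n)}n .$$

Both $\eta(n)$ and the cocycle $\Lambda_n$ are subadditive. By Kingman's theorem,
$$\chi(\mu)=\lim_n\frac1n\int\Lambda_n\,d\mu=\inf_n\frac1n\int\Lambda_n\,d\mu ,\tag{1}$$
and $\lambda=\chi(\mu)$ almost everywhere if $\mu$ is ergodic.

**Remarks 2.1.**

*i)* For $\phi=\mathrm{id}$, $\Lambda_n$ is the positive part of the error-profile of [3], and the entropy bound of that paper corresponds to $h_{top}\le\bar\lambda$.

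*ii)* A binary chart yields a network on all of $\Omega$ with the same $\eta$. One composes $\phi f\phi^{-1}$ with the 1-Lipschitz retraction onto $\phi(\Omega)$ that copies each bit whenever possible.

*iii)* Finite speed is essential. The zero-derivative embeddings of [11] exist for minimal systems of positive entropy.

**Definition 2.2.** A *majorant* is an affine lsc function $E:\mathcal M\to[0,\infty]$ with $E\ge h$. The constant $h_{top}$ is an example.

**Theorem.** *Let $E_1,E_2,\dots$ be majorants and $E=\inf_kE_k$.*

*(a) There is a real chart of finite speed with*
$$\bar\lambda=h_{top},\qquad h\le\chi\le E\ \text{ on }\mathcal M .$$

*(b) For every $\varepsilon>0$ there is a binary chart of finite speed with*
$$\bar\lambda\le h_{top}+\varepsilon,\qquad h\le\chi\le E+\varepsilon\ \text{ on }\mathcal M .$$

*(c) Conversely, in every chart of finite speed, $\bar\lambda\ge h_{top}$ and $\chi$ is the infimum of a sequence of majorants.*

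**Corollary 2.1.** *For every $\mu\in\mathcal M$, $h(\mu)$ is the minimum of $\chi(\mu)$ over real charts of finite speed, and its infimum over binary charts of finite speed.*

**Corollary 2.2.** *The following are equivalent:*

*i) some real chart of finite speed has $\chi=h$ on all of $\mathcal M$;*

*ii) for every $\varepsilon>0$, some binary chart of finite speed has $\chi\le h+\varepsilon$ on all of $\mathcal M$;*

*iii) $h$ is the infimum of a sequence of majorants.*

*They hold if $h$ is usc, if $f$ is a homeomorphism that is a factor of a subshift, or if there are only countably many ergodic measures.*

## 3. Lyapunov Exponents

We first prove (c), adapting Ruelle's counting argument [1]. Fix a chart of finite speed. For $r=2^{-q}$ put
$$V_{n,r}(x)=\sup\{L_n(x,y):0<d_\phi(x,y)<r\}.$$
This function is bounded and lsc, and it decreases to $\Lambda_n$ as $r\to0$.

Partition the target of $\phi$ into half-open intervals of length $r$ or, in the binary case, into open balls of radius $r$. Let $\mathcal P_r$ be the induced partition of $\Omega$. The $f^n$-image of the cell of $x$ lies within distance $r2^{V_{n,r}(x)}$ of $f^nx$, so it meets at most $2^{V_{n,r}(x)+2}$ cells. Hence
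$$h_\mu(f^n,\mathcal P_r)\le H_\mu(f^{-n}\mathcal P_r\mid\mathcal P_r)\le 2+\int V_{n,r}\,d\mu .$$
Letting $r\to0$ gives $nh(\mu)\le2+\int\Lambda_n\,d\mu$. Therefore each function
$$\mu\mapsto\frac1n\Big(2+\int V_{n,r}\,d\mu\Big)$$
is a majorant. By (1), the infimum of this countable family is $\chi$. In particular $h\le\chi\le\bar\lambda$, and the variational principle gives $h_{top}\le\bar\lambda$. ∎

## 4. Entropy

### 4.1 Sparse observations

A coding must eventually reveal all information about a state. We introduce this information through sets that each add little complexity, even over short times.

**Lemma 4.1.** *There are clopen sets $U_1,U_2,\dots$ separating the points of $\Omega$, and numbers $\varepsilon_j\downarrow0$, such that for all $j,n$ there are at most $(n+1)^22^{\varepsilon_jn}$ words of the form $(1_{U_j}(f^tx))_{0\le t<n}$.*

*Proof.* For each $N$, partition $\Omega$ by its first $N$ bits. For each word $w$ of $2N$ cells, let $U_w$ be the set of states whose itinerary begins with $w$. List these sets in order of increasing $N$. They separate points.

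Let $p$ be the least period of $w$. If an orbit visits $U_w$ at times $t<t'<t+N$, then $t'-t$ is a period of $w$. A word with periods $p,p'$ and length at least $p+p'$ has period $\gcd(p,p')$ [15], so $p$ divides $t'-t$. The itinerary on $[t,t'+2N)$ is then $p$-periodic, and $t+p,t+2p,\dots,t'$ are all visits.

Thus the visits in a window of length $n\le N$ are determined by the first and the last, which leaves at most $(n+1)^2$ patterns. Cutting longer windows into pieces of length $N$ gives the claim with $\varepsilon_j=2\log(N+1)/N$. ∎

Put $b_{k,t}(x)=1_{U_k}(f^tx)$, and call $k$ the row and $t$ the column. The first $j$ rows define a factor map $\pi_j$ onto a subshift $X_j$ of $(\{0,1\}^j)^{\mathbb N}$. The entropy $h_j(\mu)$ of $\pi_j\mu$ is affine and usc in $\mu$, and $h_j\uparrow h$. Let $\mathcal C_j$ be the space of functions on $\Omega$ that depend on finitely many columns of $\pi_jx$.

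### 4.2 Cost functions

**Lemma 4.2.** *There are $g_j\in\mathcal C_j$ with $0\le g_j\le h_{top}+1/j$ such that, with $G=\limsup_jg_j$,*
$$\int g_j\,d\mu>h_j(\mu),\qquad \int G\,d\mu\le E(\mu)\qquad(\mu\in\mathcal M).$$

*Proof.* Replacing the sequence $E_k$ by an enumeration of the functions $E_k+1/l$, we may assume $E_k>0$. Set $H_{0,j}=h_{top}$ and $H_{k,k-1}=0$ for $k\ge1$. By induction on $j$, and then on $k=1,\dots,j$, we construct $H_{k,j}\in\mathcal C_j$ with
$$H_{k,j-1}\le H_{k,j}\le H_{k-1,j},\qquad h_j(\mu)-\frac1j<\int H_{k,j}\,d\mu<E_k(\mu).\tag{2}$$

Write $p=H_{k,j-1}$ and $q=H_{k-1,j}$. The induction hypothesis gives $p\le q$, $\int p\,d\mu<E_k(\mu)$ and $\int q\,d\mu>h_j(\mu)-1/j$.

Extend $h_j$ and $E_k$ by homogeneity to finite invariant measures. Consider pairs of such measures with total mass $|\alpha|+|\beta|=1$, and functions $\theta\in\mathcal C_j$ with $p\le\theta\le q$. Define
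$$\Phi(\alpha,\beta;\theta)=\int\theta\,d\alpha-h_j(\alpha)+\frac{|\alpha|}j+E_k(\beta)-\int\theta\,d\beta .$$
It is affine and lsc in the pair, and affine in $\theta$.

Fix a pair, and let $\gamma=\pi_j\alpha\wedge\pi_j\beta$, which is an invariant measure on $X_j$. Its densities with respect to $\pi_j\alpha$ and $\pi_j\beta$ are invariant functions. Multiplying by them gives decompositions $\alpha=\alpha_0+\alpha_1$ and $\beta=\beta_0+\beta_1$ into invariant measures, with $\pi_j\alpha_0=\pi_j\beta_0=\gamma$ and $\pi_j\alpha_1\perp\pi_j\beta_1$.

Take $\theta=q$ on a clopen subset of $X_j$ that nearly separates the two singular measures, and $\theta=p$ elsewhere. This shows that $\sup_\theta\Phi$ is at least
$$\Big[\int q\,d\alpha_1-h_j(\alpha_1)+\frac{|\alpha_1|}j\Big]+\Big[E_k(\beta_1)-\int p\,d\beta_1\Big]+\Big[E_k(\beta_0)-h_j(\beta_0)+\frac{|\beta_0|}j\Big].$$
Each bracket is positive unless its measure is zero, and not all three measures are zero. So $\sup_\theta\Phi>0$.

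We now use the standard minimax argument. By compactness there are $\theta_1,\dots,\theta_r$ and $\delta>0$ with $\max_l\Phi(\cdot\,;\theta_l)\ge\delta$. The vectors of $\mathbb R^r$ that dominate $(\Phi(\alpha,\beta;\theta_l))_l$ for some pair form a convex set disjoint from $\{z:\max_l z_l<\delta\}$. A separating hyperplane gives a convex combination $\theta$ of the $\theta_l$ with $\Phi(\cdot\,;\theta)\ge\delta$. The pairs $(\mu,0)$ and $(0,\mu)$ show that $H_{k,j}=\theta$ satisfies (2).

Finally put $g_j=H_{j,j}+1/j$. For $j\ge k$ we have $H_{j,j}\le H_{k,j}$, so $G\le\sup_jH_{k,j}$. Monotone convergence gives $\int G\,d\mu\le E_k(\mu)$ for every $k$. ∎

**Lemma 4.3.** *Each $g_j$, viewed on $X_j$, extends to a function $\tilde g_j\ge0$ on the full shift $(\{0,1\}^j)^{\mathbb N}$ that depends on the first $M_j<\infty$ columns and for which $-\tilde g_j$ has negative pressure.*

*Proof.* Take any nonnegative locally constant extension. Add $M$ to it wherever the first $M$ columns do not form a word of $X_j$, and call the result $g^{(M)}$. On the invariant measures of the full shift, the usc functions $h(\nu)-\int g^{(M)}d\nu$ decrease with $M$.

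If $\nu$ is carried by $X_j$, it lifts to $\mathcal M$, and these values are negative by Lemma 4.2. Otherwise they tend to $-\infty$. By compactness, one of the functions has a negative maximum. That maximum is the pressure. ∎

## 5. Codings with a Prescribed Error-Profile

### 5.1 A weighted tree

We choose integers $0=A_0<A_1<\cdots$ inductively. The *levels* $T\in(A_i,A_{i+1}]$ form *block* $i$. Blocks $2j-2$ and $2j-1$ form *stage* $j$, whose first level is $a_j=A_{2j-2}+1$. Let $j(T)$ be the stage of $T$. We require
$$A_{i+1}-A_i\ge2^i,\qquad A_{2j-1}\ge a_j+M_j .\tag{3}$$
Any $n$ consecutive levels then meet at most $2+\log(n+1)$ blocks.

A *$j$-row array* of level $T\ge a_j$ is a family of bits $(b_{k,t})$ with $k\le j$ and $0\le t\le T-a_k$. A *node* of level $T$ is a $j(T)$-row array of that level, whether or not it comes from a state. The root is the empty array, of level 0.

Level $T$ adds the *letter* $(b_{k,T-a_k})_{k\le j(T)}$, so the nodes form a tree. Order the letters lexicographically, and order the nodes of each level lexicographically by their letters. A state $x$ determines a node $x|T$ at every level, and these nodes separate states.

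Let $F$ delete column 0 and renumber the others, so that $F(x|T)=(fx)|(T-1)$. It moves the letter of level $T$ to level $T-1$. The letter is unchanged unless $T=a_j$, when its last coordinate is dropped.

The weights have two ingredients. First, for a $j$-row array $v$ let
$$\rho_j(v)=\sum_{u}2^{-\sum_t\tilde g_j(\sigma^tu)} .$$
Here $\sigma$ shifts columns, and $u$ runs over all $j$-row arrays extending $v$, including $v$. The index $t$ runs over the windows of $M_j$ complete columns of $u$. The series converges by Lemma 4.3. The sum of $\rho_j$ over the one-level extensions of $v$ is at most $\rho_j(v)$. If $v$ has level at least $a_j+M_j$, then $F$ is a bijection from the extensions of $v$ to those of $Fv$, and so
$$\rho_j(Fv)=2^{\tilde g_j(v)}\rho_j(v).\tag{4}$$
Put $\rho_0=1$ and $g_0=0$.

Second, we weight a new row by a mixture, as in universal coding [16]. Let $\mathcal L_j(n)$ consist of the binary words of length $n$ whose first $n-1$ symbols occur in row $j$ of some state. Concatenate independent random words, each having length $n$ with probability $1/n(n+1)$ and then uniform on $\mathcal L_j(n)$. Let $W_j(w)$ be the probability that the result begins with $w$. By Lemma 4.1, for $w\in\mathcal L_j(n)$ and any word $w'$,
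$$\log\frac{W_j(w')}{W_j(ww')}\le\log\big(n(n+1)\,\#\mathcal L_j(n)\big)\le\varepsilon_jn+5\log(n+1).\tag{5}$$
Also $W_j(w)\ge4^{-|w|}$ for every word $w$.

For a node $v$ of stage $j$, let $v'$ be its first $j-1$ rows and $v''$ its last row. Define
$$R_\tau(v)=\big[\rho_{j-1}(v')W_j(v'')\big]^{1-\tau}\rho_j(v)^\tau,\qquad 0\le\tau\le1 .$$
There is a constant $C_j$, independent of $A_{2j-1}$ and $A_{2j}$, with $|\log(R_0(v)/R_1(v))|\le C_jT$ at level $T$.

Set $\tau_T=0$ throughout block $2j-2$. In block $2j-1$, let $\tau_T$ increase from 0 to 1 with
$$0\le\tau_T-\tau_{T-1}\le\frac1{jC_jT}.\tag{6}$$
This is possible because the harmonic series diverges. Arbitrarily long pauses at $\tau=0$ and $\tau=1$ are allowed. The weight of a node of level $T$ is
$$m(v)=2^{-\sum_{s=1}^T2/j(s)}R_{\tau_T}(v),\qquad m(\text{root})=1 .$$
At level $A_{2j-2}$, the formula of stage $j$ with $\tau=0$ and empty last row agrees with that of stage $j-1$. We use it when working in stage $j$.

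Finally, put
$$\Gamma_j=\max(g_{j-1},g_j)+\varepsilon_j+\frac3j,\qquad B_n(x,T)=\sum_{0\le t<\min(n,T)}\Gamma_{j(T-t)}(f^tx).$$
We have $\Gamma_j\le h_{top}+\delta_j$ for some $\delta_j\downarrow0$, and $\limsup_j\Gamma_j=G$. Since $\sum_{s\le n}\delta_{j(s)}=o(n)$,
$$\sup_{x,T}B_n(x,T)\le nh_{top}+o(n),\qquad \limsup_{T\to\infty}B_n(x,T)\le S_nG(x).\tag{7}$$

**Lemma 5.1.**

*i) The children of a node $v$ have total weight at most $m(v)$. If $v$ has level $A_i$, its descendants of level $A_{i+1}$ have total weight at most $m(v)/2$.*

*ii) Let $u$ have level $T$ with $A_i+n\le T\le A_{i+1}$, and let it agree with $x$ up to level $A_i+n-1$. With $j=j(T)$,*
$$\log\frac{m(F^nu)}{m(u)}\le S_n\Gamma_j(x)+5\log(n+1).$$

*iii) If $u$ is any child of $x|(T-1)$ and $n'=\min(n,T)$, then, with an absolute constant $C$,*
$$\log\frac{m(F^{n'}u)}{m(u)}\le B_n(x,T)+C\log^2(n+1).$$

*Proof.* i) Let $u$ run over the children of $v$, at level $T$ of stage $j$. By (6) and Hölder's inequality,
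$$\sum_uR_{\tau_T}(u)\le2^{1/j}\sum_uR_{\tau_{T-1}}(u)\le2^{1/j}R_{\tau_{T-1}}(v).$$
Hence $\sum_um(u)\le2^{-1/j}m(v)$. By (3), each block of stage $j$ has at least $j$ levels.

ii) By (6), replacing $\tau_{T-n}$ by $\tau_T$ in the weight of $F^nu$ changes it by a factor of at most $2^{n/j}$. The prefactor in $m$ contributes $2^{2n/j}$.

It remains to bound $R_{\tau_T}(F^nu)/R_{\tau_T}(u)$. By (3) and the hypothesis, the first $n$ windows of $\tilde g_{j-1}$ in $u$ are those of $x$. The same holds for $\tilde g_j$ in the second block of the stage, and $\rho_j$ does not enter in the first. Moreover, the first $n$ symbols of $u''$ form a word of $\mathcal L_j(n)$. By (4) and (5), the logarithm of the ratio is at most
$$(1-\tau_T)\big[S_ng_{j-1}(x)+\varepsilon_jn+5\log(n+1)\big]+\tau_TS_ng_j(x).$$

iii) Split the descent from level $T$ to level $T-n'$ at the ends of the blocks, and apply ii) to each piece. There are at most $2+\log(n+1)$ pieces. ∎

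### 5.2 The real chart

We use nested intervals, as in arithmetic coding [16], with margins that control the places where $F$ fails to preserve order. For $A_i\le T<A_{i+1}$ put $r_T=(1+T-A_i)^{-2}$. For a node $u$ of level $T$ put $\omega(u)=r_Tm(u)$. Let $\ell(u)$ be the sum of $\omega$ over $u$ and all its descendants. By Lemma 5.1.i,
$$\ell(u)\le\frac{\pi^2}6\Big(1+1+\frac12+\frac14+\cdots\Big)m(u)<5m(u).\tag{8}$$

Give $u$ a closed interval $I(u)$ of length $\ell(u)$. It consists of a left margin of length $\omega(u)/2$, the intervals of the children side by side in order, and a right margin of length $\omega(u)/2$. Let $\phi(x)$ be the point common to all $I(x|T)$. The lengths tend to zero uniformly and the margins are positive, so $\phi$ is a chart.

Suppose $x$ and $y$ first differ at level $T$, with $x|T<y|T$. We claim that, with an absolute constant $C$,
$$L_n(x,y)\le B_n(x,T)+C\log^2(n+1).\tag{9}$$
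Let $A_i\le T<A_{i+1}$.

*Case 1: $T-A_i\le2n$.* Let $J$ be the set of siblings from $x|T$ to $y|T$ inclusive. Each has a margin between $\phi x$ and $\phi y$, so
$$|\phi x-\phi y|\ge\frac{1}{2(2n+1)^2}\sum_{u\in J}m(u).$$
Let $n'=\min(n,T)$. On a family of siblings, $F^{n'}$ only deletes final coordinates of the last letter. It therefore maps $J$ onto a run of consecutive siblings, or onto the root. The intervals of these nodes cover the segment between $\phi f^nx$ and $\phi f^ny$. By (8),
$$|\phi f^nx-\phi f^ny|\le5\sum_{u\in J}m(F^{n'}u).$$
Lemma 5.1.iii gives (9).

*Case 2: $T-A_i>2n$.* Now let $J$ consist of all nodes $u$ of levels $s\in[T,A_{i+1}]$ with $x|s\le u\le y|s$. Each has a margin between $\phi x$ and $\phi y$, and distinct margins do not overlap. Thus
$$|\phi x-\phi y|\ge\frac12\sum_{u\in J}\omega(u).$$

All levels from $T-n$ to $A_{i+1}$ lie in one block. Hence $F^n$ leaves the letters of levels $T,\dots,A_{i+1}$ unchanged, and it maps $J$ bijectively onto the corresponding set for $f^nx,f^ny$. The image segment is covered by the margins of $F^nu$ for the nodes $u\in J$ with $s<A_{i+1}$, together with the intervals $I(F^nu)$ for those with $s=A_{i+1}$.

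For the former nodes $r_{s-n}\le4r_s$. For the latter $r_s=1$, and (8) applies. Consequently
$$|\phi f^nx-\phi f^ny|\le5\max_{u\in J}\frac{m(F^nu)}{m(u)}\,\sum_{u\in J}\omega(u).$$
Every $u\in J$ agrees with $x$ up to level $T-1$, so Lemma 5.1.ii gives (9).

By (7) and (9), the chart has finite speed and $\bar\lambda\le h_{top}$. As $y\to x$ we have $T\to\infty$, so
$$\Lambda_n(x)\le S_nG(x)+C\log^2(n+1).$$
Then (1) and Lemma 4.2 give $\chi(\mu)\le\int G\,d\mu\le E(\mu)$. Together with (c), this proves (a). ∎

### 5.3 The binary chart

We replace intervals by prefix codes, which must change gradually with the level. For a code $c$, let $k(u,u')$ be the length of the common prefix of $c(u)$ and $c(u')$. In particular $k(u,u)=|c(u)|$.

**Lemma 5.2.** *Two prefix codes $\alpha,\gamma$ on a finite set can be joined by a finite sequence of prefix codes such that every $k(u,u')$ changes by at most 1 at each step, and the word for $u$ always has length at most $\max(|\alpha(u)|,|\gamma(u)|)+2$.*

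*Proof.* For a subset $S$, let $c_S(u)=1\gamma(u)$ on $S$ and $c_S(u)=0\alpha(u)$ off $S$. It suffices to join $c_S$ to $c_{S\cup\{u_0\}}$.

Let $w$ be the first $l$ symbols of $c_S(u_0)$. Define $c^l(u_0)=w1$. In every other word of $c_S$ that begins with $w$, insert a 0 after $w$, and leave the remaining words unchanged. This is a prefix code.

For $u,u'\ne u_0$, the value of $k(u,u')$ exceeds its value for $c_S$ by 0 or 1. The value of $k(u_0,u)$ is the minimum of $l$ and its value for $c_S$, and $k(u_0,u_0)=l+1$. Lowering $l$ from $|c_S(u_0)|$ to 0 therefore joins $c_S$ to $c^0$ as required. The same procedure joins $c_{S\cup\{u_0\}}$ to the same code $c^0$. ∎

**Lemma 5.3.** *If the pauses in $\tau$ are long enough, each node $v$ has a prefix code $c_v$ on its children such that:*

*i) $m(u)\le32\,m(v)2^{-|c_v(u)|}$ for every child $u$;*

*ii) for children $u,u'$ of level $T\ge2$, we have $k(Fu,Fu')\ge k(u,u')-1$, and $k(Fu,Fu')=k(u,u')$ unless $T$ is a power of 2 or one of the $a_j$.*

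*Proof.* For children $u$ in stage $j$ define $p'_v=\rho_{j-1}(u')/\rho_{j-1}(v')$, where primes on nodes denote the first $j-1$ rows. In the second block of the stage also define $p_v=\rho_j(u)/\rho_j(v)$. These are positive vectors with sum at most 1, indexed by $\{0,1\}^{j-1}$ and $\{0,1\}^j$.

By (4), they are unchanged when $v$ is replaced by $Fv$. Iterating (4) shows that only finitely many occur in each stage. As in Lemma 5.1.i, with $\tau=\tau_{T-1}$,
$$m(u)/m(v)\le(p'_v)^{1-\tau}p_v^{\,\tau}.\tag{10}$$

For each positive vector $p$ with sum at most 1, fix a Shannon code, that is, a prefix code with lengths $\lceil-\log p\rceil$. Define three codes:

- $\alpha$ is the code of $p'_v$, followed by the last coordinate of the letter;
- $\beta$ is the code of $p_v$;
- $\gamma$ is the code of $(2^{-|\alpha|}+2^{-|\beta|})/2$.

They satisfy $p'_v\le4\cdot2^{-|\alpha|}$, $p_v\le2\cdot2^{-|\beta|}$ and $|\gamma|\le\min(|\alpha|,|\beta|)+1$.

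Use $\alpha$ in the first block. In the second block, pass from $\alpha$ to $\gamma$ during the pause at $\tau=0$, keep $\gamma$ while $\tau$ increases, and pass from $\gamma$ to $\beta$ during the pause at $\tau=1$. For each pair of vectors use fixed sequences from Lemma 5.2, taking steps only at levels that are powers of 2. Finite pauses suffice because there are finitely many pairs.

Then (10) gives i). Within a stage, ii) follows from the invariance of the vectors under $F$. At $T=a_j$, the word $c_v(u)$ is $c_{Fv}(Fu)$ followed by one bit. ∎

Fix $0<\varepsilon<1$, and put $\tilde m(v)=2^{-\varepsilon T}m(v)$ at level $T$. A *position* is a pair $z=(v,w)$, where $w$ is a proper prefix of a word of $c_v$. Its *size* is $|z|=\tilde m(v)2^{-|w|}$. Reading the codes one bit at a time arranges the positions in a tree with at most two successors per vertex, and each state follows a path in it.

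By Lemma 5.3.i, positions after $z$ have size at most $32|z|$. Moreover,
$$\sum_{z'\text{ equal to or after }z}|z'|^{1+\varepsilon}\le K|z|^{1+\varepsilon},\tag{11}$$
with $K$ depending only on $\varepsilon$. Indeed, the positions within $v$ contribute at most $|z|^{1+\varepsilon}/(1-2^{-\varepsilon})$. By Kraft's inequality, the children of $v$ reachable from $z$ have total $\tilde m$-weight at most $32|z|$. Their descendants $t$ levels further down have total $\tilde m$-weight at most $32\cdot2^{-\varepsilon t}|z|$. Applying the first estimate in each of these nodes and summing gives (11).

Let $\mathcal Q_q$ partition the states according to their first position of size at most $2^{-q}$. These partitions are clopen and nested, they separate states, and $\mathcal Q_0$ is trivial. By (11), a cell of $\mathcal Q_q$ contains at most $1+2K2^{(1+\varepsilon)s}$ cells of $\mathcal Q_{q+s}$. For large $s$ this number is at most $2^{s'}$, with $s'$ an integer and $s'/s\le1+2\varepsilon$.

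Label the cells of $\mathcal Q_{(i+1)s}$ inside each cell of $\mathcal Q_{is}$ by distinct binary words of length $s'$. Concatenating labels defines a binary chart $\phi$. This is the usual way of embedding a doubling ultrametric space [17]. If $D(x,y)$ is the size of the last position shared by $x$ and $y$, then
$$\log d_\phi(x,y)=\frac{s'}s\log D(x,y)+O_\varepsilon(1).\tag{12}$$

Suppose $x,y$ first differ at level $T$, in children $u,u'$ of $v$. Then $D(x,y)=\tilde m(v)2^{-k(u,u')}$. With $n'=\min(n,T-1)$,
$$D(f^nx,f^ny)\le32\,\tilde m(F^{n'}v)\,2^{-k(F^{n'}u,F^{n'}u')}.$$
For $n<T$ this follows from the definition of $D$, using Lemma 5.3.i if $F^nu=F^nu'$. For $n\ge T$ the right side is at least 1, because the root code has words of length one.

Any $n$ consecutive levels include $O(\log(n+1))$ exceptional levels of Lemma 5.3.ii. Lemma 5.1.iii and (12) therefore give
$$L_n(x,y)\le(1+2\varepsilon)\big(B_n(x,T-1)+\varepsilon n\big)+O_\varepsilon(\log^2(n+1)).$$
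As in Sec. 5.2, the chart has finite speed, and
$$\bar\lambda\le(1+2\varepsilon)(h_{top}+\varepsilon),\qquad\chi(\mu)\le(1+2\varepsilon)\Big(\int G\,d\mu+\varepsilon\Big).$$
Since $G\le h_{top}$ and $\varepsilon$ is arbitrary, (b) follows. ∎

### 5.4 The corollaries

On a metrizable compact convex set, every bounded usc affine function is the infimum of a sequence of continuous affine functions [18].

Put $h_0=0$. The function $h_j-h_{j-1}$ is nonnegative and affine. It is usc, being an infimum of normalized conditional entropies of clopen partitions. Given $\mu$ and $l\ge1$, choose continuous affine functions $e_j\ge h_j-h_{j-1}$ whose excess at $\mu$ is less than $2^{-j}/l$. Then $E_l=\sum_je_j$ is a majorant with $E_l(\mu)\le h(\mu)+1/l$. The Theorem now gives Corollary 2.1.

In Corollary 2.2, iii) implies i) and ii) by (a) and (b). Each of i) and ii) implies iii) by (c); for ii), combine the majorants obtained for $\varepsilon=1,\frac12,\frac13,\dots$

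Suppose $h=P-Q$ with $P,Q$ bounded, affine and usc. Write $P=\inf_le_l$ with $e_l$ continuous and affine. The majorants $e_l-Q$ give iii). This covers the case of usc $h$. It also covers homeomorphisms that are factors of subshifts: if $P(\mu)$ is the largest entropy of a lift of $\mu$ to the subshift, then $P$ and $P-h$ are bounded, affine and usc [13].

Finally, if there are countably many ergodic measures, combine the majorants $E_l$ constructed above for all of them. Then (a) gives $\chi=h$ on ergodic measures, and hence on $\mathcal M$ by ergodic decomposition. ∎

## 6. Examples

### 6.1 The shift and networks with three inputs

For the one-sided shift in its usual coordinates, $\lambda=1$ at every point. Its entropy function is usc, so there is a single real chart with $\bar\lambda=1$ in which every ergodic measure has exponent equal to its entropy. In that chart all periodic orbits have exponent 0, and every Bernoulli$(p)$ measure has exponent $-p\log p-(1-p)\log(1-p)$.

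The rules 30, 73, 90 and 167 studied in [3] have entropy at most 2, so the Theorem and Corollary 2.1 apply to all four. Rule 90 is positively expansive. Its entropy function is therefore usc, and the conditions of Corollary 2.2 hold.

### 6.2 A system for which every chart has a spurious exponent

Let $X$ consist of the pairs $(t,z)\in\{0,1\}^{\mathbb N}\times(\{0,1\}^{\mathbb Z})^{\mathbb N}$ such that
$$z_i=0\ \text{ if }t_i=0,\qquad\sigma^{k!}z_i=z_i\ \text{ if }i<k\text{ and }t_k=1 .$$
Call row $i$ *active* if $t_i=1$. The conditions are closed and $X$ has no isolated points, so $X$ is a Cantor set. Let $f$ fix $t$ and shift every row. If there is a last active row, the fibre over $t$ is a finite system times the full shift. All other fibres have zero entropy. Thus $h_{top}=1$.

Let $\mathcal D$ consist of the following product measures: $t$ is fixed and has a last active row, that row is Bernoulli$(\frac12)$, and every other row carries a periodic-orbit measure. Then $h=1$ on $\mathcal D$.

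Zero-entropy measures are dense in $\overline{\mathcal D}$. To see this, replace the Bernoulli row of $\mu\in\mathcal D$ by a nearby periodic-orbit measure. The result $\nu$ has zero entropy. Activating a further Bernoulli row $k$ gives, for large $k$, measures in $\mathcal D$ that converge to $\nu$.

Take any chart of finite speed. By (c), $\{\chi\ge1\}$ is a $G_\delta$ set containing $\mathcal D$. The set $\{h=0\}=\bigcap_j\{h_j=0\}$ is also $G_\delta$. By Baire's theorem they intersect in $\overline{\mathcal D}$. Passing to an ergodic component, we find that **every chart of finite speed has an ergodic measure with zero entropy and Lyapunov exponent at least $h_{top}=1$.**

### 6.3 Binary charts cannot always be onto

Let $f(0,s)=(0,s)$ and $f(1,s_1,s_2,\dots)=(0,s_2,s_4,\dots)$. Since $f^2=f$, the entropy is zero.

Suppose a binary chart of finite speed were onto $\Omega$. For some $C$, the conjugated map would send each cylinder of length $q+C$ into a cylinder of length $q$. Let $N_q(y)$ count the cylinders of length $q+C$ sent into the length-$q$ cylinder of $y$. Its mean under the uniform measure is $2^C$. But every point of a nonempty clopen set has infinitely many preimages, so $N_q\to\infty$ on that set. This contradicts Fatou's lemma.

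## 7. Conclusions

For every Cantor system of finite entropy, the bound of the topological entropy by the error speed is an equality in a suitable real chart. Minimizing the Lyapunov exponent over charts removes its dependence on the embedding, and the minimum is the Kolmogorov–Sinai entropy. Corollary 2.2 decides exactly when one chart attains all these minima together.

Two questions are not settled here.

*i)* Part (b) has an arbitrarily small error. We do not know whether it can always be removed for binary charts.

*ii)* We have not decided whether rules 30, 73 and 167 satisfy the condition of Corollary 2.2.
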